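# Square-root law for hydrodynamically enforced trapping of Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Brownian particles carried through a corrugated channel by a flow of rate $Q$ and opposed by a constant force $f$. Fick–Jacobs theory predicts trapping when $f$ is proportional to $Q$. We treat the strong-flow limit at fixed channel shape, with no slenderness assumption, and prove that the trapping threshold is $f\propto Q^{1/2}$. Throughout $Q^{1/2}\ll f\ll Q$, both the current and the effective diffusivity decay as $\exp[-(A+o(1))f^{3/2}Q^{-1/2}]$, where $A$ solves a convex one-dimensional variational problem. At the threshold, entry and exit barriers compete and the diffusivity is exponentially large in $Q^{1/4}$.

---

Sorting colloids or cells on a chip requires a device that turns a modest difference in their response to a field into a large difference in their motion. Corrugated channels can do this, and the Fick–Jacobs (FJ) reduction is the usual way to analyze them [1]. Martens *et al.* [2] extended that reduction to nonconservative forces and discovered hydrodynamically enforced entropic trapping (HEET). A constant force opposing a pressure-driven flow stops the particles and suppresses their diffusion, at a critical force proportional to the pressure drop $\Delta p$. Later work covered asymmetric profiles [3], finite channel height [4] and systematic corrections to the reduction [5]. These theories all expand about transverse equilibrium in a slender channel. Beyond that regime, dispersion has been computed for strongly corrugated channels without a counter-force [6], and wall accumulation has been studied for particles of finite size [7]. We know of no theory of the trap in a given channel as the driving becomes strong.

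In this Letter we solve that problem for $f\ll Q$, where FJ theory predicts free transport. We prove that the particles are trapped once $f$ reaches the order $\sqrt{\Delta p}$, and we find the exact exponents of the current and the diffusivity. Two familiar ideas enter. One is the slow advection of particles pressed against a wall, as in field-flow fractionation [8]. The other is the giant diffusion caused by switching between a locked and a running state [9]. The proof uses standard large-deviation methods [10], adapted to a wall layer with two widely separated time scales.

We use the point-particle model of Ref. [2], with the $x$ axis reversed. The period, the thermal energy and the bulk diffusivity equal one. In the channel $|y|<\omega(x)$,

$$
d\mathbf r=\mathbf F\,dt+\sqrt2\,d\mathbf W,\qquad \mathbf F=Q\,\mathbf u-f\,\mathbf e_x, \tag{1}
$$

with normal reflection at the walls. The generator is $L=\nabla^2+\mathbf F\cdot\nabla$. We study $v=\lim\langle x_t\rangle/t$ and $D_{\rm eff}=\lim \mathrm{Var}(x_t)/2t$ as $t\to\infty$.

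The profile $\omega$ is smooth, positive and 1-periodic. It falls from its maximum at $x=0$ to a single throat and then rises, with $\omega'\neq0$ between the extrema. The field $\mathbf u$ is smooth, periodic, mirror symmetric and incompressible. It has unit flux and vanishes on the walls. We assume that it does not separate: $u_x>0$ inside, and the wall shear rate $\gamma$ is positive.

By symmetry we describe only the upper wall. Let $s\in[0,\ell]$ be its arc length, $g(s)$ its height and $\theta(s)$ its inclination, so that $g'=\sin\theta$. The throat is at $s_t$, and $R=g_{\max}-g_{\min}$. Let $d$ be the distance from the wall and $\mathbf n$ the inward normal. The stream function, defined by $\mathbf u=(-\partial_y\Psi,\partial_x\Psi)$, is $\Psi=\gamma(s)d^2/2+O(d^3)$.

A simple estimate suggests the threshold. On the rising wall, the force holds a particle at mean distance $1/(f\sin\theta)$. Its velocity along the wall is therefore $Q\gamma/(f\sin\theta)-f\cos\theta=-f\beta/\sin\theta$, where

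$$
\beta=\sin\theta\cos\theta-\frac{\gamma}{\kappa^2},\qquad \kappa^2=\frac{f^2}{Q}.
$$

The particle slides against the flow where $\beta>0$. This happens somewhere once $\kappa$ exceeds

$$
\kappa_c=\min_{g'>0}\left(\frac{\gamma}{\sin\theta\cos\theta}\right)^{1/2}. \tag{2}
$$

It can escape by a flight through the faster fluid above the wall. The action of a flight turns out to be $\Lambda I$, where $\Lambda=f^{3/2}Q^{-1/2}$ and

$$
I(s_1,s_2)=\inf_\zeta\int_{s_1}^{s_2}\frac{(\zeta'+g')^2}{4\sqrt{2\gamma\zeta}}\,ds . \tag{3}
$$

The infimum is over absolutely continuous $\zeta\ge0$ that vanish at both ends, with $0/0=0$.

**Theorem.** *Let $Q\to\infty$ with $\omega$ and $\mathbf u$ fixed.*

*(i) If $\limsup f^2/Q<\kappa_c^2$, then $cQ\le v\le CQ$ for some constants $c,C>0$.*

*(ii) Let $f/Q\to0$ and $f^2/Q\to\kappa^2$, with $\kappa_c<\kappa\le\infty$. For finite $\kappa$, assume that $\beta>0$ on one interval $(a,b)$ and $\beta<0$ outside $[a,b]$. For $\kappa=\infty$, put $a=s_t$ and $b=\ell$. Define the exit barrier $A=I(a,b)$ and the entry barrier $B=I(0,b)$. Then $v>0$ for large $Q$, and*

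$$
\frac{\ln v}{\Lambda}\to-(A-B)_+,\qquad
\frac{\ln D_{\rm eff}}{\Lambda}\to
\begin{cases}(2A-B)_+,&A\le B,\\ 2B-A,&A\ge B.\end{cases} \tag{4}
$$

*For $\kappa=\infty$ one has $B=0$, and both limits equal $-A_\infty$, where $A_\infty=I(s_t,\ell)>0$.*

We first prove (i). Below, $c$ and $C$ denote positive constants that may change from line to line. Fix a small $d_1$ such that $(s,d)$ are coordinates and $\nabla^2\Psi\ge c$ for $d\le d_1$. Note that $\nabla^2\Psi=\gamma$ on the wall.

Take a smooth, compactly supported $\vartheta$ with $\vartheta(0)=0$, $\vartheta'(0)=1$ and $-\lambda\le\vartheta'\le1$, where $\lambda$ is small. The function

$$
\Theta=Q\Psi+fy+f\cos\theta\;Q^{-1/3}\vartheta(Q^{1/3}d)
$$

has $\partial_n\Theta=0$ on the wall. Since $\mathbf F\cdot\nabla(Q\Psi+fy)=0$ and $f=O(Q^{1/2})$,

$$
L\Theta=Q\nabla^2\Psi-f^2\sin\theta\cos\theta\;\vartheta'+O(Q^{5/6}).
$$

By Eq. (2), $L\Theta\ge cQ$ in a fixed neighborhood of the wall.

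Let $G$ equal the identity near zero and be constant beyond a small positive value. Then $L[QG(\Theta/Q)]$ is at least $cQ$ for $d\le d_2$, with some fixed $d_2>0$, and at least $-CQ$ everywhere. Its stationary mean is zero, so the stationary probability of $\{d>d_2\}$ is bounded below.

Next put $\varphi_0=x-\sin\theta\,\vartheta_0(d)$, where $\vartheta_0$ is a fixed cutoff of $d$ with small support. Then $\partial_n\varphi_0=0$, so $v$ is the stationary mean of $L\varphi_0$. We have $u_x\ge cd$ and $\mathbf u\cdot\mathbf n=O(d^2)$. Hence $cQd-C(1+f)\le L\varphi_0\le CQ$, which proves (i).

For (ii) we introduce the layer variables

$$
\varepsilon=\sqrt{f/Q},\qquad \zeta=\Psi/\varepsilon^2,\qquad \eta=\sqrt{2\zeta/\gamma}\simeq d/\varepsilon,\qquad w=\gamma\eta .
$$

Here $\Lambda=f\varepsilon\ge cQ^{1/4}$, so powers of $Q$ are subexponential in $\Lambda$. We write $X\lesssim Y$ if $\limsup\Lambda^{-1}\ln(X/Y)\le0$, and $X\doteq Y$ if this holds both ways.

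The points $r=(s,\zeta)$, with $s$ taken modulo $\ell$, form a compact space $\mathcal X$ once a point $\infty$ is added. Positions with $d\ge d_1$ are mapped to $\infty$. We put $r_a=(a,0)$.

Uniformly for bounded $\zeta$,

$$
\frac{Ls}{Q\varepsilon}=w[1+o(1)]-\varepsilon[\cos\theta+o(1)],\qquad
\frac{L\zeta}{Q\varepsilon}=-w[g'+o(1)]+\frac{\gamma+o(1)}{\Lambda}.
$$

After multiplication by $\Lambda/Q\varepsilon$, the quantities $|\nabla\zeta|^2$, $|\nabla s|^2$ and $\nabla s\cdot\nabla\zeta$ become $w^2[1+o(1)]$, $O(\varepsilon^2)$ and $o(w)$. Also $1/\Lambda=\varepsilon Q/f^2$. For smooth $U(s,\zeta)$ we therefore have

$$
\frac{e^{-\Lambda U}Le^{\Lambda U}}{\Lambda Q\varepsilon}
=w\,[H(U)+o(1)]+\varepsilon\Big[\frac{\gamma U_\zeta}{\kappa^2}-U_s\cos\theta+o(1)\Big], \tag{5}
$$

where $H(U)=U_s-g'U_\zeta+wU_\zeta^2$. The two brackets describe flights and sliding, respectively. Because of no slip, every smooth function of $(s,\zeta)$ has zero normal derivative on the wall.

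Let $U$ be continuous on a compact set $K\subset\mathcal X$. Call a point $r\in K$ *good* if some smooth $\tilde U$ satisfies $\tilde U\le U$ on $K$ near $r$, equals $U$ at $r$, and meets one of the following conditions at $r$:

- (a) $\zeta>0$ and $H(\tilde U)<0$;
- (b) $\zeta=0$ and $g'<0$;
- (c) $\zeta=0$, $g'>0$, $H(\tilde U)<0$ and $\beta\tilde U_s>0$.

**Lemma 1.** *Suppose all points of $K$ outside a closed set $Z$ are good. Let the starting point tend to $r_0\in K$. Stop the particle when it leaves $K$, or at time $e^{z\Lambda}$. Then the mean time spent in a closed set $S\subset K$ is*

$$
\lesssim\exp\Lambda\Big[\max\big\{U(r_0),\,z+\max_ZU\big\}-\min_SU\Big]. \tag{6}
$$

*If $r_0,\infty\notin S$, the same bound holds for the probability of hitting $S$.*

*Proof.* At a good point we first modify $\tilde U$ so that, nearby, $Le^{\Lambda\tilde U}\le-e^{\Lambda\tilde U}$ and $\partial_n\tilde U\le0$.

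In case (a) this follows directly from Eq. (5). In case (c), subtract a positive multiple of $\zeta$ so that $\tilde U_\zeta$ only slightly exceeds $\tilde U_s/g'$. The first bracket stays negative, and the second is close to $-\beta\tilde U_s/g'<0$. In case (b), subtract $\lambda\eta$ with $0<\lambda<-g'$. Since $L\eta/Q\varepsilon=-g'+O(w)+o(1)$, the left side of Eq. (5) becomes $\lambda g'+\lambda^2+O(w)+o(1)<0$. In every case, also subtract the squared distance to $r$ in the $(s,\zeta)$ plane, so that $\tilde U$ touches $U$ only at $r$.

Let $\mu$ be the mean occupation measure of the stopped process. Let $\sigma(r)$ be the infimum of $\limsup\Lambda^{-1}\ln\mu(O)$ over neighborhoods $O$ of $r$. This function is upper semicontinuous and at most $z$. Let $r$ maximize $U+\sigma$ on $K$. If $r\in Z$, the maximum is at most $z+\max_ZU$.

Otherwise put $V=\chi e^{\Lambda\tilde U}$, where $\chi(s,\zeta)$ is a cutoff with small support that equals one near $r$. Itô's formula gives $0\le V(\text{start})+\int LV\,d\mu$. Hence

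$$
\int_{\{\chi=1\}}e^{\Lambda\tilde U}d\mu\le V(\text{start})+Q^C\int_{\operatorname{supp}\nabla\chi}e^{\Lambda\tilde U}d\mu .
$$

Along a subsequence, the left side has exponent at least $(U+\sigma)(r)$. The last integral has a strictly smaller exponent. Thus $(U+\sigma)(r)\le U(r_0)$, and Eq. (6) follows by compactness.

Finally, apply Itô's formula to a cutoff that equals one on $S$ and vanishes near $r_0$. It bounds the hitting probability by $Q^C$ times the occupation of a small neighborhood of $S$. ∎

Suitable functions $U$ come from convex duality.

**Lemma 2.** *The action $I$ is continuous in its endpoints. For every $\delta>0$ there exist:*

1. *an admissible path, positive in the interior, with $\int ds/w<\infty$ and action at most $I+\delta$;*
2. *smooth functions $p(s)$ and $k(s)$ with $k(s_1)=0$, $k(s_2)\ge I-\delta$, and $H(p\zeta+k)<0$ for $0\le s\le\ell$, $0\le\zeta\le R$.*

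*Proof.* Truncating $g+\zeta$ at $g_{\max}$ does not increase the action, so we may impose $\zeta\le R$. Consider

$$
\mathcal M(\zeta,p)=\int_{s_1}^{s_2}\big(pg'-p'\zeta-wp^2\big)\,ds .
$$

It is concave and continuous in smooth $p$. It is convex and weakly lower semicontinuous in $\zeta$ on the weakly compact set $\{0\le\zeta\le R\}\subset L^2$.

If $\sup_p\mathcal M$ is finite, then $p\mapsto\int(pg'-p'\zeta)$ is bounded on $L^2(w\,ds)$. By the Riesz theorem, $\zeta$ is then absolutely continuous and vanishes at both ends, and the supremum equals its action. The minimax theorem [11] now gives

$$
I=\sup_p\int_{s_1}^{s_2}\Big[pg'-\max_{0\le\zeta\le R}\big(p'\zeta+wp^2\big)\Big]ds . \tag{7}
$$

Choose a nearly optimal $p$, extend it smoothly, and take $k'$ smooth and slightly below the integrand. This proves item 2.

For item 1, add $\lambda(s-s_1)(s_2-s)$ to a nearly optimal path. By Young's inequality, the action increases by at most $o(1)$ as $\lambda\to0$. Affine reparametrization of this path shows that $I$ is upper semicontinuous in its endpoints. Equation (7) shows that it is lower semicontinuous. ∎

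A constant $p$ in Eq. (7), and the trial path $(s-s_1)(s_2-s)/(s_2-s_1)$ in Eq. (3), give

$$
\frac{[g(s_2)-g(s_1)]^2}{4\int_{s_1}^{s_2}\sqrt{2\gamma R}\,ds}\le I(s_1,s_2)\le C\sqrt{s_2-s_1}. \tag{8}
$$

Thus $A>0$, and $B>0$ for finite $\kappa$. The path $\zeta=g_{\max}-g$ shows that $I(0,\ell)=0$.

**Lemma 3.** *For every small $\delta>0$ there is a neighborhood $\mathcal N$ of $r_a$ with two properties.*

1. *Started in $\mathcal N$, the particle stays in the wall layer until time $e^{(A-6\delta)\Lambda}$ with probability tending to one.*
2. *Started at $\infty$, it enters $\mathcal N$ before time $e^{z\Lambda}$ with probability $\lesssim e^{(z+4\delta-B)\Lambda}$, for any $z\ge0$.*

*Proof.* We use two facts about the functions of Lemma 2. Lowering $k'$ preserves $H<0$. Also, $H<0$ makes $p\zeta+k$ decrease with $s$ along each streamline $g+\zeta=\text{const}$.

For item 1, take $p$ and $k$ for the interval $[a,b]$. Choose $\rho$ so small that $|k|\le\delta$ on $[a-\rho,a+\rho]$ and $k(b-\rho)\ge A-2\delta$. Set

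$$
K=\{a-\rho\le s\le b-\rho,\ \ g+\zeta\le g(b-\rho)\}.
$$

Lower $k'$ to the left of $a$ so that $k'<0$ on $[a-\rho,a-\rho/2]$ and $p\zeta+k\ge A$ on the left side of $K$. This can be done while keeping $|k|\le2\delta$ on $[a-\rho/2,a+\rho]$. Then $p\zeta+k\ge A-2\delta$ on the whole exit boundary of $K$.

Condition (c) requires growth along the wall in $(a,b)$, which $k$ may lack. We repair this with a running maximum. For small $\nu>0$ define

$$
\bar k(s)=\max_{a+\rho\le s'\le s}\big\{k(s')+\nu[g(s)-g(s')]\big\},
$$

and let $\bar k(s)=k(a+\rho)$ for $s<a+\rho$. Put

$$
U=\max\{p\zeta+k,\ \bar k+2\nu\zeta\},\qquad Z=\{U\le3\delta\}.
$$

Choose $\nu$ so that $2\nu R\le\delta$, $\,2\nu<\min_K[-H(p\zeta+k)]$, and $4\nu w<g'$ on $K\cap\{s\ge a+\rho\}$. Every point of $K\setminus Z$ is then good:

- Let $s\le a+\rho$. Then $U=p\zeta+k$, and interior points satisfy (a). Wall points have $s<a-\rho/2$. They satisfy (b) if $\kappa=\infty$. Otherwise they satisfy (c), since $\beta<0$ and $k'<0$.
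- Let $s>a+\rho$ and $\bar k=k$. Then $k'\ge\nu g'>0$, and $H<0$ at the wall forces $p>2\nu$. So $U=p\zeta+k$ at this $s$, and (a) or (c) holds.
- Let $s>a+\rho$ and $\bar k>k$. Then $\bar k'=\nu g'>0$ locally, and $H(\bar k+2\nu\zeta)=-\nu g'+4\nu^2w<0$. Whichever function attains the maximum satisfies (a) or (c).

Take $\mathcal N$ inside $Z$ and away from the exit boundary. Lemma 1 with $z=A-6\delta$ bounds the exit probability by $e^{-\delta\Lambda}$, up to subexponential factors.

Item 2 is trivial for $\kappa=\infty$. Otherwise take $p$ and $k$ for the interval $[0,b]$. Choose a small $\rho$ and lower $k'$ beyond $b$, so that $k(b+\rho)\ge B-3\delta$, $k'<0$ on $[b+\rho,\ell]$, and $k(\ell)<0$.

Set $U=(p\zeta+k)_+$ where $g+\zeta\le g_{\max}$, and $U=0$ elsewhere. This is continuous on $\mathcal X$, because $p\zeta+k\le k(0)=0$ on the streamline $g+\zeta=g_{\max}$. Take $K=\{g+\zeta\ge g(b+\rho)\}\cup\{\infty\}$ and $Z=\{U\le\delta\}$. Points of $K\setminus Z$ satisfy (a) in the interior, (b) on the falling wall, and (c) on the rising wall.

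To reach $\mathcal N$, the particle must cross the streamline $g+\zeta=g(b+\rho)$, on which $U\ge B-3\delta$. Lemma 1 gives the claim. ∎

To convert these estimates into transport coefficients, we cut the trajectory into independent cycles. Let $\Gamma$ be a disc of radius $1/Q$ centered on the axis; its position is fixed later. By scaling, the transition density from $\Gamma$ to $\Gamma$ over a time $Q^{-2}$ is at least $cQ^2$.

The standard splitting construction [12] therefore applies on the time grid $Q^{-2}\mathbb N$. Whenever the particle is in a periodic copy of $\Gamma$, its next position is, with a fixed probability $c_0>0$, a fresh uniform sample from that copy. We call this a *regeneration*. The durations $T$ and integer displacements $N$ between regenerations form independent, identically distributed pairs. The renewal-reward theorem [12] gives

$$
v=\frac{\mathbb EN}{\mathbb ET},\qquad D_{\rm eff}=\frac{\mathbb E(N-vT)^2}{2\,\mathbb ET}. \tag{9}
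$$

We also need a known fact [13]. For an incompressible drift, the mean exit time from any region that avoids the walls is bounded independently of the drift. Indeed, multiplying $Lt_O=-1$ by $(t_O-j)_+$ removes the drift term, and the usual level-set iteration bounds $t_O$.

Write $h=y+\zeta$. This is an exact first integral of $\mathbf F$, and it equals $g+\zeta+o(1)$ for bounded $\zeta$.

**Lemma 4.** *Fix $\delta>0$. From any position with $h\ge g_{\max}+\delta$ or $d\ge d_1$, a regeneration occurs within time $Q^C$ with probability at least $Q^{-C}$. From $\Gamma$, the same holds for regeneration in an odd-numbered copy of $\Gamma$.*

*Proof.* The region $\{h>g_{\max}+\delta/2,\ d<d_1\}$ avoids the wall. There $Lh\ge c/\varepsilon^2$ and $h=O(\varepsilon^{-2})$. By optional stopping, the mean exit time is bounded, and the particle exits at $d=d_1$ with probability at least $c\delta\varepsilon^2$.

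Now let $O$ be the region between the streamline $\varepsilon^2h=c_1$ and its mirror image, with $c_1$ small. Let $q$ be the probability of hitting the concentric half-radius disc in $\Gamma$ before leaving $O$. Choose a cutoff $\chi$ that depends only on $\varepsilon^2h$ near the walls, vanishes near $\partial O$, and equals one for $d\ge d_1/2$. Then $\mathbf F\cdot\nabla\chi=0$. Testing $Lq\le0$ with $\chi^2/q$ gives Moser's logarithmic estimate [14],

$$
\int\chi^2|\nabla\ln q|^2\le4\int|\nabla\chi|^2\le C .
$$

The function $\ln q$ vanishes on a disc of radius $1/2Q$. By the planar Poincaré inequality, its $H^1$ norm on $\{d\ge d_1/2\}$ is $O(\sqrt{\ln Q})$. By Fubini's theorem, $\ln q\ge-C\sqrt{\ln Q}$ on some curve $d=\text{const}\in(d_1/2,d_1)$ and on its mirror image. The minimum principle gives $q\ge1/Q$ for $d\ge d_1$.

Since the mean exit time from $O$ is bounded, a time limit $Q^2$ lowers this probability by only $O(Q^{-2})$. From the smaller disc, regeneration follows within time $2Q^{-2}$ with probability at least $c$. The last claim is the same argument on a cell of length two. ∎

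We next derive lower bounds that match Lemma 3. Define the cost $J(r,r')$ as the least $j\ge0$ with the following property. For every $\delta>0$ and every neighborhood of $r'$, that neighborhood is reached within time $e^{\delta\Lambda}$ with probability at least $e^{-(j+\delta)\Lambda}$, for large $Q$ and all starts in some neighborhood of $r$. Define $J(r,\bullet)$ in the same way, with regeneration as the target. The cost is lower semicontinuous in $r'$, and the Markov property gives the triangle inequality.

**Lemma 5.** *Every $r\in\mathcal X$ satisfies $J(r,\bullet)=0$ or $J(r,r_a)=0$. The first alternative holds when $g+\zeta\ge g_{\max}$ or $r=\infty$. Moreover, $J(r_a,\bullet)\le A$ and $J(\infty,r_a)\le B$.*

*Proof.* Consider flights first. Add a force $\alpha f\mathbf n$, where $\alpha$ is a square-integrable function of the time $t'=Q\varepsilon t$. On bounded intervals of $t'$, the process converges in probability to the solution of

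$$
\dot s=\gamma\eta,\qquad \dot\eta=-g'-\tfrac12\gamma'\eta^2+\alpha, \tag{10}
$$

reflected at $\eta=0$. By Girsanov's theorem, the added force costs relative entropy $\tfrac14\Lambda\int\alpha^2dt'$. The entropy inequality then gives $J\le\tfrac14\int\alpha^2dt'$ between the endpoints of any solution.

Away from the wall, Eq. (10) gives $ds=w\,dt'$ and $(g+\zeta)'=\alpha$. The cost is therefore the action in Eq. (3). The path in Lemma 2 has finite duration, so

$$
J\big((s_1,0),(s_2,0)\big)\le I(s_1,s_2). \tag{11}
$$

Consider sliding next. Take a closed wall interval on which $g'>0$ and $\beta$ has a fixed sign $\pm$. Let $K$ be a rectangle of arbitrarily small height over a slightly longer interval. Put $U=\lambda(\pm s+M\zeta)$, with $M$ large and then $\lambda$ small.

Since $H(U)=\lambda(\pm1-Mg'+\lambda M^2w)<0$, every point of $K$ is good. On the top of $K$, and on the side where $\pm s$ is largest, $U$ exceeds its starting value. By Lemma 1 with $Z=\emptyset$, the particle leaves through the other side within time $e^{O(\lambda)\Lambda}$, with probability tending to one. Thus sliding in the direction of $-\beta$ has zero cost.

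We now combine these moves. If $g+\zeta\ge g_{\max}$, an arbitrarily cheap kick and Lemma 4 give $J(r,\bullet)=0$. Lemma 4 also covers $r=\infty$. From any lower point other than the throat, the free flow (10) reaches the rising wall. Wall points in $(s_t,b)$ then slide to $a$, and those in $(b,\ell)$ slide to $\ell$. The points $s_t$ and $b$ can be left in the direction of increasing $s$ at arbitrarily small cost, by Eqs. (8) and (11). This proves the dichotomy and $J((b,0),\bullet)=0$. Equation (11) then gives $J(r_a,\bullet)\le A$.

From $\infty$, the particle reaches the streamline $h=g_{\max}+\delta$ in bounded mean time. The free flow then carries it close to $(0,0)$, so $J(\infty,(0,0))=0$. A flight to $b'<b$ followed by sliding gives $J(\infty,r_a)\le I(0,b')$. Let $b'\uparrow b$. ∎

We can now evaluate the moments in Eq. (9). Fix $\delta$ and the set $\mathcal N$ of Lemma 3, and put $t_1=e^{\delta\Lambda}$. By Lemma 5 and compactness, two bounds hold from every position:

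- within time $t_1$, the particle regenerates or enters $\mathcal N$ with probability at least $e^{-\delta\Lambda}$;
- within time $t_1$, it regenerates with probability at least $e^{-(A+\delta)\Lambda}$.

By the first bound, the part of a cycle before any visit to $\mathcal N$ has $n$th moment $\lesssim e^{2n\delta\Lambda}$. It exceeds $e^{3\delta\Lambda}$ only with doubly exponentially small probability. Lemma 3 therefore bounds the probability $\pi$ that a cycle visits $\mathcal N$ by $\pi\lesssim e^{(7\delta-B)\Lambda}$.

Conversely, $\mathcal N$ is reached within time $t_1$ with probability at least $e^{-(B+\delta)\Lambda}$. At most $Q^2t_1+1$ cycles begin in that time, so $\pi\gtrsim e^{-(B+2\delta)\Lambda}$.

After a visit to $\mathcal N$, the rest of the cycle has $n$th moment $\lesssim e^{n(A+2\delta)\Lambda}$, by the second bound. By Lemma 3, it lasts at least $e^{(A-6\delta)\Lambda}$ with probability tending to one. Since $T\ge Q^{-2}$ always, letting $\delta\to0$ gives

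$$
\mathbb ET^n\doteq1+e^{(nA-B)\Lambda},\qquad n=1,2. \tag{12}
$$

To bound $N$, open a time window of length $t_1$ whenever the particle meets a widest section $x\in\mathbb Z$ and no window is open. By Lemma 5, each window contains a regeneration with conditional probability at least $e^{-\delta\Lambda}$. Itô's formula for $\varphi_0$ bounds the conditional $L^2$ norm of the largest displacement in a window by $CQt_1$. Between windows the particle moves by at most one period. Summing the geometric series and letting $\delta\to0$ gives $\mathbb EN^2\lesssim1$.

A lower bound on $\mathbb EN$ requires that forward and backward steps do not cancel. We show that the falling wall supports a one-way gate. Near a point $x_1$ with $\omega'(x_1)<0$, put

$$
\xi=x-x_1+M\vartheta_1(d).
$$

Here $\vartheta_1=d$ for $d\le d_0/2$, $\,0\le\vartheta_1'\le1$, and $\vartheta_1$ is constant for $d\ge d_0$. Choose $M$ so that $M|\sin\theta|\ge2$ near $x_1$, and then choose $d_0$ small. In a thin strip $|\xi|\le\rho$ we have $\partial_n\xi>0$, and

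$$
L\xi=Q\,(u_x+M\vartheta_1'\,\mathbf u\cdot\mathbf n)-f\,(1+M\vartheta_1'\sin\theta)+O(1)\ge f/2 .
$$

The force term provides this bound for $d\le d_0/2$, and the flow term provides it elsewhere.

Let $\varphi$ increase by one across each periodic copy of the strip and be constant between copies. Within a strip take $d\varphi/d\xi\propto\chi(\xi)e^{-\lambda f\xi^2}$, where the cutoff $\chi$ equals one for $|\xi|\le\rho/2$. For small $\lambda$,

$$
\partial_n\varphi\ge0,\qquad L\varphi\ge\tfrac14f\,\frac{d\varphi}{d\xi}-e^{-cf}.
$$

We now center $\Gamma$ on $\xi=0$. Then $L\varphi\ge1$ on $\Gamma$, where a cycle spends mean time at least $cQ^{-2}$. Both ends of a cycle are uniform on copies of $\Gamma$, so Itô's formula gives

$$
\mathbb EN\ge cQ^{-2}-e^{-cf}\,\mathbb ET .
$$

The last term is negligible because $f/\Lambda\to\infty$. Hence $\mathbb EN>0$ and $\mathbb EN\doteq1$.

Finally, $\mathbb E(N-vT)^2\gtrsim1$. Indeed, the last claim of Lemma 4 implies that the event $\{N\ne0,\ T\le Q^C\}$ has probability at least $Q^{-C'}$. If $vQ^C\le1/2$, then $|N-vT|\ge1/2$ on this event. Otherwise use the event $\{N=0,\ T=Q^{-2}\}$, which has probability $c_0$.

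Together with $\mathbb EN^2\lesssim1$ and the triangle inequality in $L^2$, this yields

$$
v\doteq\frac1{\mathbb ET},\qquad D_{\rm eff}\doteq\frac{1+v^2\,\mathbb ET^2}{\mathbb ET}.
$$

Inserting Eq. (12) gives Eq. (4) and completes the proof of the theorem.

As an application, we return to the setting of Ref. [2]. Let $W=2\omega$ be the channel width, and let $\langle\cdot\rangle$ denote the average over one period. The flow used there is

$$
\Psi=\tfrac14\big[2-3y/\omega+(y/\omega)^3\big],\qquad Q=\frac{\Delta p}{12\langle W^{-3}\rangle}.
$$

It satisfies our hypotheses exactly, with $\gamma=3(1+\omega'^2)/2\omega^2$. By Eq. (2), a trap first appears at

$$
f_c^2=\frac{\Delta p}{\langle W^{-3}\rangle}\,\min_{W'>0}\frac{(1+W'^2/4)^2}{W^2W'} . \tag{13}
$$

The FJ critical force, in contrast, is $f_{\rm cr}=Q\langle W^{-1}\rangle\propto\Delta p$. For $f\ll Q$, the FJ mean force $Q/W-f+W'/W$ is positive everywhere and predicts $v\simeq Q/\langle W\rangle$. The theorem shows that the true current is exponentially small on all of $Q^{1/2}\ll f\ll Q$. The two theories differ because the slender limit and the strong-flow limit do not commute.

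For the sinusoidal channel $W=\bar W(1+m\cos2\pi x)$, the function $W^2W'$ has a single nondegenerate maximum on the rising wall. It lies at $\cos2\pi x=(\sqrt{1+24m^2}-1)/6m$. For slender channels, $\sin\theta\cos\theta/\gamma$ is therefore strictly unimodal there, and the one-interval hypothesis holds for every $\kappa>\kappa_c$.

The theorem also covers the exact Stokes flow at any fixed $\bar W$ and sufficiently small $m$. By elliptic regularity, that flow tends to Poiseuille flow with all derivatives as $m\to0$, so the hypotheses again hold. To leading order in $m$,

$$
f_c\simeq\sqrt{\frac{\Delta p}{2\pi m}},
$$

independently of the channel width.

In these examples $a$ and $b$, and hence $A$ and $B$, are continuous in $\kappa$. As $\kappa\downarrow\kappa_c$, Eq. (8) shows that $A\to0$ while $B$ stays positive. As $\kappa\to\infty$, we have $B\to0$ and $A\to A_\infty>0$. The point $\kappa_*=\inf\{\kappa:A>B\}$ is thus finite and larger than $\kappa_c$. Equation (4) gives the following regimes.

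| Barriers | Current | Diffusivity |
|---|---|---|
| $A<B/2$ | not exponentially suppressed | neither exponentially large nor small |
| $B/2<A\le B$ | not exponentially suppressed | exponentially large |
| $B<A<2B$ | exponentially small | exponentially large |
| $A>2B$ | exponentially small | exponentially small |

At $\kappa_*$ the dispersion is giant: $\ln D_{\rm eff}\simeq A\kappa_*^{3/2}Q^{1/4}$. Suppression of the current and suppression of diffusion therefore begin at different forces.

This matters for separation. A species with $f<f_c$ travels at a speed of order $Q$. A species with $A>2B$ is immobilized and hardly spreads. Both forces can be of order $\sqrt{\Delta p}$, and they need not be tuned to a balance with the flow.

In conclusion, we have proved that the force needed to trap Brownian particles in a fixed corrugated channel grows as the square root of the flow rate. We obtained the onset of the trap in closed form, and the exponents of the current and the diffusivity from one convex action. The results concern point particles in planar flows without separation. They do not give prefactors, and we have not shown that $A-B$ changes sign only once. Since $\Lambda$ grows only as $Q^{1/4}$ near the threshold, the asymptotic regime requires strong flows and particles smaller than the layer thickness $1/f$.

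---

[1] R. Zwanzig, J. Phys. Chem. **96**, 3926 (1992); P. S. Burada, P. Hänggi, F. Marchesoni, G. Schmid, and P. Talkner, ChemPhysChem **10**, 45 (2009).

[2] S. Martens, A. V. Straube, G. Schmid, L. Schimansky-Geier, and P. Hänggi, Phys. Rev. Lett. **110**, 010601 (2013).

[3] S. Martens, G. Schmid, A. V. Straube, L. Schimansky-Geier, and P. Hänggi, *How entropy and hydrodynamics cooperate in rectifying particle transport*, arXiv:1304.4438.

[4] S. Martens, A. V. Straube, G. Schmid, L. Schimansky-Geier, and P. Hänggi, *Giant enhancement of hydrodynamically enforced entropic trapping in thin channels*, arXiv:1407.5673.

[5] P. Kalinay and F. Slanina, J. Phys.: Condens. Matter **30**, 244002 (2018).

[6] A. Alexandre, T. Guérin, and D. S. Dean, *Effective description of Taylor dispersion in strongly corrugated channels*, arXiv:2502.07464.

[7] M. Schindler, P. Talkner, M. Kostur, and P. Hänggi, *Accumulating particles at the boundaries of a laminar flow*, arXiv:cond-mat/0608019.

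[8] J. C. Giddings, Science **260**, 1456 (1993).

[9] B. Lindner and E. M. Nicola, Phys. Rev. Lett. **101**, 190603 (2008); B. Lindner and I. M. Sokolov, Phys. Rev. E **93**, 042106 (2016). The factor-of-two criterion for giant diffusion appears in these works.

[10] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012); R. F. Anderson and S. Orey, Nagoya Math. J. **60**, 189 (1976). Lemma 1 adapts the test-function method of L. C. Evans and H. Ishii, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 1 (1985).

[11] M. Sion, Pacific J. Math. **8**, 171 (1958).

[12] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003), Chaps. VI and VII.

[13] H. Berestycki, A. Kiselev, A. Novikov, and L. Ryzhik, *The explosion problem in a flow*, arXiv:0907.5230.

[14] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).
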